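\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\spr}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Sp}{Sp}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{The}[subsection]{Theorem}
\newtheorem{Pro}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
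\newtheorem{Cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}

\begin{document}

\title[Classification of Soliton Spheres]{Classification and Willmore Numbers of Soliton Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the soliton spheres in the conformal 3--sphere in terms of rational null curves in Lagrangian Grassmannians. Those of soliton number two are exactly the non--round Willmore spheres and Bryant spheres with smooth ends; Bohle and Peters had proved this for Willmore energy $W\leq32\pi$. For every $n\geq2$, the Willmore energies of spheres with soliton number $n$ are shown to be precisely the numbers $4\pi d$ with integer $d\geq n^2$ and $d\neq n^2+1,n^2+3,\dots,n^2+2n-1$. The gaps are caused by a parity law for the kernel of the Dirac operator. For soliton spheres in the 4--sphere we determine the energies for every soliton number and every normal Euler number.
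\end{abstract}

\maketitle

\section{Introduction}

Bryant~\cite{Br84} showed that a Willmore sphere in $\R^3$ is a M\"obius transform of a minimal surface with planar ends, so that its Willmore energy $W=\int|\cH|^2$ is $4\pi$ times the number $d$ of ends. The values $d=2,3,5,7$ are impossible and all other positive integers occur \cite{Br88,KS,Br19,He}. The same list appears for Taimanov's spheres with reflectionless, rotationally symmetric potential~\cite{Ta99} and for Bryant spheres with smooth ends~\cite{SmoothEnds}.

Bohle and Peters \cite{Pe,BP} united the three classes in their notion of a soliton sphere. The differential of a conformal immersion $f\colon\CP^1\to\R^3$ is the square of a spinor $\psi$ in the kernel $H^0(L)$ of a Dirac operator with potential. Every $m$--dimensional quaternionic subspace $H\subset H^0(L)$ obeys the Pl\"ucker estimate
\[
 W\geq4\pi\big(m^2+|\ord H|\big)
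\]
of Ferus, Leschke, Pedit, and Pinkall~\cite{FLPP}. One calls $f$ a \emph{soliton sphere} if $\psi$ lies in a subspace with equality. Apart from a special convention for the round sphere, the least dimension of such a subspace is the \emph{soliton number}. The main theorem of \cite{BP} states that the energies of soliton spheres in $\R^3$ form the set $4\pi(\N\setminus\{0,2,3,5,7\})$. It is reduced to the known cases by proving that a soliton sphere with $W\leq32\pi$ is a Willmore sphere or a Bryant sphere with smooth ends. That argument concerns soliton number two only. We know of no earlier classification beyond $32\pi$, and of no determination of the energies for a soliton number $n\geq3$.

This paper solves both problems. We prove in Theorem~\ref{T:main} that a non--round soliton sphere in $\R^3$ with soliton number $n$, with $\dim H^0(L)=h$, and with $W=4\pi d$ exists if and only if
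\[
 2\leq n\leq h,\qquad h^2\leq d,\qquad h\equiv d\pmod 2.
\]
The energies for soliton number $n\geq2$ are therefore exactly
\[
 W=4\pi d,\qquad d\geq n^2,\qquad d\notin\{n^2+1,n^2+3,\dots,n^2+2n-1\},
\]
and the gaps $5$ and $7$ are the case $n=2$. The proof rests on a classification of all soliton spheres in $\R^3$ (Theorem~\ref{T:class}). It leads to the closed formula
\[
 f=v^*\Big(C-\jj\sum_{l=1}^d\frac{w_l^Tw_l}{z-p_l}\Big)^{-1}v,
 \qquad\text{where}\quad
 \sum_{l\neq r}\frac{w_l}{p_r-p_l}=0\quad\text{for all }r.
\]
Here the $w_l$ are complex row vectors, $C$ is a skew--Hermitian quaternionic matrix, and $v$ is a quaternionic vector (Corollary~\ref{C:formula}).

Section~\ref{S:prelim} collects the results we need from \cite{PP,FLPP,BP}. In Section~\ref{S:equality} we show that equality in the Pl\"ucker estimate amounts to a bilinear expression for the potential in terms of holomorphic sections, and that this expression is unique. The proof uses the vanishing of holomorphic differentials on the sphere, in the manner of Hopf, Calabi, and Bryant. Section~\ref{S:curves} constructs linear systems with equality from curves in Grassmannians; this is a variant of the twistor construction of \cite{FLPP,BP}. In Section~\ref{S:four} we obtain the energies in $\R^4$ for each soliton number and normal Euler number.

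Section~\ref{S:three} contains the classification in $\R^3$ and a variational characterization of soliton spheres. The curves that occur generalize Bryant's null curves in the 3--quadric \cite{Br88,Br19}. We describe them by a space of meromorphic spinors due to Kusner and Schmitt \cite[Section~16]{KS}, who used its parity and a bound for its dimension to explain the gaps for minimal surfaces. What we add is that this space computes $\dim H^0(L)$ for every soliton sphere. In Section~\ref{S:two} we identify the spheres of soliton number two without any bound on the energy, and in Section~\ref{S:numbers} we prove the main theorem.

\section{Quaternionic holomorphic line bundles over the sphere}\label{S:prelim}

We recall the setting of \cite{BP} and put it into coordinates. Statement numbers for \cite{BP} refer to the arXiv version. Quaternionic vector spaces are right vector spaces, $\C=\R\oplus\R\ii$, $\R^3=\Im\H$, and $X^*$ is the conjugate transpose of a matrix $X$. All bundles are defined over $\CP^1$.

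\subsection{Weierstrass representation}
A quaternionic holomorphic line bundle $L$ carries a complex structure $J$. Its degree is that of the complex line bundle $\hat L=\{\psi\mid J\psi=\psi\ii\}$. The bundle $\tilde L=KL^{-1}$ has a unique \emph{paired} holomorphic structure, for which the evaluation pairing $(\varphi,\psi)$ of local holomorphic sections is a closed 1--form. We write
\[
 \deg L=-1-\kappa,\qquad\deg\tilde L=-1+\kappa.
\]

By \cite[Theorems~4.3 and~4.4]{PP}, a conformal immersion $f\colon\CP^1\to\H$ determines, uniquely up to isomorphism, paired bundles and nowhere vanishing sections $\alpha\in H^0(\tilde L)$, $\psi\in H^0(L)$ with $df=(\alpha,\psi)$. Conversely, any such data integrate to a conformal immersion. One has $W=\int|\cH|^2=W(L)=W(\tilde L)$. The normal bundle has Euler number $\pm2\kappa$, and passing to $\bar f$ exchanges $L$ and $\tilde L$. If $f$ takes values in $\Im\H$, then $\tilde L=L$, $\alpha=\psi$, and $\kappa=0$, and $L$ is called the \emph{spin bundle} of $f$.

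\subsection{Coordinates}\label{S:coord}
Choose a coordinate $z$ and frames $e$, $\tilde e$ of the $\ii$--eigenbundles of $L$, $\tilde L$ with $(\tilde e,e)=\jj\,dz$. Sections become $\H$--valued functions, and $J$ becomes left multiplication by $\ii$. A change of these data replaces $e,\tilde e$ by $e\lambda,\tilde e\mu$ with $\lambda\mu=dz'/dz$. Define $\partial$ and $\dbar$ by $d\psi=dz\,\partial\psi+d\bar z\,\dbar\psi$, and let $d^2z=\frac\ii2dz\wedge d\bar z$. For rows $\Phi$, $\Psi$ of sections of $\tilde L$, $L$, the matrix of pairings satisfies
\begin{equation}\label{E:pair}
 (\Phi,\Psi)=\Phi^*\jj\,dz\,\Psi,\qquad
 d(\Phi,\Psi)=-2\big((\dbar\Phi)^*\kk\Psi+\Phi^*\kk\,\dbar\Psi\big)\,d^2z .
\end{equation}

Locally, a holomorphic structure on $L$ is an equation $\dbar\psi=U\psi$ with an $\H$--valued function $U$. Once a holomorphic structure is given, we only use frames in which $U$ has no complex part; the factors $\lambda,\mu$ are then holomorphic. The equations for $L$ and $\tilde L$ and the energy take the form
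\[
 \dbar\psi=q\kk\psi,\qquad\dbar\varphi=\bar q\kk\varphi,\qquad W(L)=4\int|q|^2\,d^2z
\]
with a complex \emph{potential} $q$. A holomorphic section of $L$ satisfies $\partial(\kk\psi)=\kk\dbar\psi=-\bar q\psi$. Hence
\begin{equation}\label{E:jets}
 \dbar\partial^r\psi=(\partial^rq)\kk\psi+\sum_{l<r}t_{rl}\,\partial^l\psi
\end{equation}
with complex functions $t_{rl}$ that depend only on $q$.

In a coordinate centered at $p$, a non--trivial holomorphic section has the form $z^r\psi_0+O(|z|^{r+1})$ with $\psi_0\in\H\setminus\{0\}$ \cite[Section~3.3]{FLPP}. Its vanishing order $r$ is thus the least integer with $\partial^r\psi(p)\neq0$.

For a spin bundle we take $\tilde e=e$, so that $q$ is real. If $df=(\psi,\psi)$, then $N=\psi^{-1}\ii\psi$ is a unit normal of $f$. The conformal part of $dN$ is $\psi^{-1}[\ii,d\bar z\,q\kk]\psi=-2q|\psi|^{-2}df$. The mean curvature $\cH=\frac12\tr dN$ is therefore given by
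\begin{equation}\label{E:mean}
 \cH|\psi|^2=-2q.
\end{equation}

\subsection{The Pl\"ucker estimate}\label{S:pluecker}
A \emph{linear system} is a subspace $H\subset H^0(L)$ of dimension $m\geq1$. Let $n_0(p)<\dots<n_{m-1}(p)$ be the vanishing orders of its elements at $p$. Then $\ord_pH=\sum_r(n_r(p)-r)$ is zero except at finitely many \emph{Weierstrass points}. With $|\ord H|=\sum_p\ord_pH$ one has \cite[Corollary~4.8]{FLPP}
\begin{equation}\label{E:pluecker}
 W(L)\geq4\pi\big(m(m+\kappa)+|\ord H|\big).
\end{equation}
We say that $H$ \emph{has equality} if the two sides agree.

A field $S$ of complex structures on $H$ has Hopf fields $Q$ and $A$, defined by $dS=2({*}Q-{*}A)$, ${*}Q=QS$, and ${*}A=-AS$, where ${*}dz=\ii\,dz$. Away from the Weierstrass points there is a unique such field that preserves the filtration of $H$ by vanishing order, induces $J$ on $L$, and whose $Q_p$ annihilates the sections vanishing at $p$. This is the \emph{canonical complex structure}. The system $H$ has equality if and only if its canonical complex structure has $A=0$, that is, ${*}dS=dS\,S$. See \cite[Section~4.4]{FLPP} and \cite[Theorem~3.5, Section~3.7, Lemma~3.8]{BP}.

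\subsection{The soliton number}
We use the following Euclidean form of the M\"obius invariant definitions in \cite[Section~5.1]{BP}. The equivalence is \cite[Theorem~5.3 and Lemma~5.5]{BP}.

\begin{Def}
A conformal immersion $f\colon\CP^1\to\H$ with $df=(\alpha,\psi)$ is a \emph{soliton sphere} if $\psi$ or $\alpha$ belongs to a linear system with equality. If $f$ is not round, the least dimension $n$ of such a system is its \emph{soliton number}, and $f$ is called an \emph{$n$--soliton sphere}. The round sphere has soliton number $0$.
\end{Def}

Recall that $W=4\pi$ only for round spheres. A nowhere vanishing section spans a system without Weierstrass points, so \eqref{E:pluecker} shows that soliton number $1$ does not occur if $\kappa=0$.

\section{Equality in the Pl\"ucker estimate and the Riemann function}\label{S:equality}

In this section we show that the existence of a linear system with equality is a property of the potential which is symmetric in $L$ and $\tilde L$.

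\begin{Lem}\label{L:criterion}
Let the row $\Psi$ be a basis of a linear system $H\subset H^0(L)$. Then $H$ has equality if and only if there are a smooth matrix function $S$ on $\CP^1$ and a row $\Phi$ of holomorphic sections of $\tilde L$ with
\begin{equation}\label{E:S}
 S^2=-1,\qquad\Psi S=\ii\Psi,\qquad dS=(\Phi,\Psi).
\end{equation}
These equations imply, for all $r\geq0$,
\begin{equation}\label{E:all}
 S\Phi^*=\Phi^*\ii,\qquad(\partial^r\Psi)S=\ii\,\partial^r\Psi,\qquad(\partial^r\Psi)\Phi^*=-2\partial^rq.
\end{equation}
\end{Lem}

\begin{proof}
Suppose first that smooth $S$ and $\Phi$ satisfy \eqref{E:S} on an open set where $\Psi\neq0$. The relation $S\,dS=-dS\,S$ gives $S\Phi^*=\Phi^*\ii$. Assume that $(\partial^l\Psi)S=\ii\,\partial^l\Psi$ for $l\leq r$. Then $G_r=(\partial^r\Psi)\Phi^*$ commutes with $\ii$ and so is complex. Differentiating $(\partial^r\Psi)S-\ii\,\partial^r\Psi=0$ and using \eqref{E:jets}, we get
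\begin{equation}\label{E:step}
 dz\,\big((\partial^{r+1}\Psi)S-\ii\,\partial^{r+1}\Psi\big)+d\bar z\,(2\partial^rq+G_r)\,\jj\Psi=0 .
\end{equation}
Both terms vanish, and \eqref{E:all} follows by induction.

If \eqref{E:S} holds on $\CP^1$, then so does \eqref{E:all}, by continuity. Thus $S$ preserves the filtration by vanishing order and induces $J$. Moreover $dS$ vanishes on $\ker\Psi$, and ${*}dS=dS\,S$. Hence $S$ is the canonical complex structure and $H$ has equality.

Conversely, let $H$ have equality and let $S$ be its canonical complex structure. Since $dS=2{*}Q$ vanishes on $\ker\Psi$, we have $dS=\xi\Psi$ for a column $\xi$ of 1--forms. From ${*}dS=dS\,S$ we get ${*}\xi=\xi\ii$, so $\xi=\Phi^*\jj\,dz$. Thus \eqref{E:S} and \eqref{E:all} hold away from the Weierstrass points. No element of $H\setminus\{0\}$ vanishes to infinite order, so near any point some of the rows $\partial^r\Psi$ form an invertible matrix. By \eqref{E:all}, both $S$ and $\Phi$ therefore extend smoothly to $\CP^1$. Finally $(\Phi,\Psi)$ is closed, so $\Phi$ is holomorphic by \eqref{E:pair}.
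\end{proof}

The next lemma is a case of the usual degree formula for complex quaternionic bundles, cf.~\cite[Section~3]{Le}.

\begin{Lem}\label{L:degree}
If \eqref{E:S} holds, the complex bundle $\{x\mid Sx=x\ii\}$ has degree $-W(L)/4\pi$.
\end{Lem}

\begin{proof}
Let the columns of $X$ be a local frame of this bundle, and write $X^{-1}dX=\theta+\jj\eta$ with complex $\theta,\eta$. Then $\theta$ defines a connection with curvature $d\theta+\theta\wedge\theta=\bar\eta\wedge\eta$. The row $s=\Psi X$ and the column $t=X^{-1}\Phi^*$ are complex, and $st=-2q$, by \eqref{E:all}. From $S=X\ii X^{-1}$ we obtain $2\jj\ii\eta=X^{-1}dS\,X=\jj\,\bar ts\,dz$. Hence the first Chern form is $\frac{\ii}{2\pi}\tr(\bar\eta\wedge\eta)=-\frac1\pi|q|^2d^2z$.
\end{proof}

\subsection{The Riemann function}
The identity $\Psi\Phi^*=-2q$ in \eqref{E:all} does not depend on the frames. It turns out to contain all the information.

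\begin{Def}
A \emph{Riemann function} of $L$ is an expression
\[
 G(p,p')=\Psi(p)\Phi(p')^*\qquad\text{with}\qquad G(p,p)=-2q(p),
\]
where $\Psi$ and $\Phi$ are rows of global holomorphic sections of $L$ and $\tilde L$.
\end{Def}

Then $\Phi(p)\Psi(p')^*$ is a Riemann function of $\tilde L$. For fixed $p'$ and a fixed frame at $p'$, we have $G(\cdot,p')\in H^0(L)$.

\begin{Lem}\label{L:unique}
A Riemann function satisfies $(\partial^r\Psi)\Phi^*=-2\partial^rq$ for all $r\geq0$. In particular, $L$ has at most one Riemann function.
\end{Lem}

\begin{proof}
Write $G_r=(\partial^r\Psi)\Phi^*=u_r+v_r\jj$ with complex $u_r,v_r$. We have
\[
 dG_r=dz\,G_{r+1}+d\bar z\,(\dbar\partial^r\Psi)\Phi^*+(\partial^r\Psi)(\partial\Phi)^*d\bar z-G_r\kk q\,dz .
\]
Let $r\geq1$ and assume that $G_l=-2\partial^lq$ for $l<r$, in all coordinates and frames. The coefficient of $dz$ in the complex part of $dG_{r-1}$ gives $u_r=-2\partial^rq$. By \eqref{E:jets}, the coefficient of $d\bar z\,\jj$ in $dG_r$ gives
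\[
 \dbar v_r=-2\ii\bar q\,\partial^rq-\ii\bar q\,u_r=0.
\]
A change of coordinate and frames turns $G_r$ into $(dz/dz')^r\lambda^{-1}G_r\bar\mu^{-1}$ plus a complex function, because the $G_l$ with $l<r$ are complex. Since $\lambda\mu=dz'/dz$, the expression $v_r\,dz^{r+1}$ is a global holomorphic differential on $\CP^1$. It vanishes, which completes the induction.

The difference of two Riemann functions, as a function of $p$, thus vanishes to infinite order at $p'$. So it is zero.
\end{proof}

We call the span of the sections $G(\cdot,p')$ the \emph{core} of $L$. If the $m$ entries of a row $\Psi$ are linearly independent, the columns $\Psi(p)^*$ span $\H^m$. Consequently, if
\[
 G(p,p')=\Psi(p)\,b\,\tilde\Psi(p')^*
\]
with a constant matrix $b$ and rows $\Psi,\tilde\Psi$ of linearly independent sections, then the cores of $L$ and of $\tilde L$ both have dimension $\rank b$.

\begin{The}\label{T:equality}
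If $H^0(L)\neq0$, the following are equivalent:
\begin{enumerate}[i)]
\item some linear system of $L$ has equality,
\item $L$ has a Riemann function,
\item $H^0(L)$ has equality.
\end{enumerate}
Every linear system with equality contains the core.
\end{The}

\begin{proof}
That i) implies ii), and the last statement, follow from Lemmas~\ref{L:criterion} and~\ref{L:unique}. It remains to deduce iii) from ii).

Write the Riemann function with a basis $\Psi$ of $H^0(L)$, and let $S$ be a primitive of the closed form $(\Phi,\Psi)$. Since $\Psi\,dS=-2q\,d\bar z\,\jj\Psi$,
\[
 \dbar(\ii\Psi-\Psi S)=-q\jj\Psi-q\kk\Psi S+2q\jj\Psi=q\kk(\ii\Psi-\Psi S).
\]
So the entries of $\ii\Psi-\Psi S$ lie in $H^0(L)$. After adding a constant matrix to $S$ we have $\Psi S=\ii\Psi$. All $G_r$ are complex by Lemma~\ref{L:unique}, so the computation \eqref{E:step} applies and gives $(\partial^r\Psi)S=\ii\,\partial^r\Psi$ for all $r$. Then $(\partial^r\Psi)(S^2+1)=0$ for all $r$, whence $S^2=-1$. Now apply Lemma~\ref{L:criterion}.
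\end{proof}

\begin{Cor}\label{C:complete}
For a soliton sphere, both $H^0(L)$ and $H^0(\tilde L)$ have equality.
\end{Cor}

\section{Rank one curves in Grassmannians}\label{S:curves}

We now produce solutions of \eqref{E:S} from complex holomorphic curves, in a form that allows us to read off the soliton number.

\subsection{Rank one curves and their charts}\label{S:charts}
Let $E$ be a complex vector space of dimension $m+m'$. We view a holomorphic map from $\CP^1$ to the Grassmannian of $m$--planes in $E$ as a subbundle $\Lambda\subset E$. Its \emph{degree} is $-\deg\Lambda$. We call $\Lambda$ a \emph{rank one curve} if its derivative $\delta\colon\Lambda\to K\otimes E/\Lambda$ has rank exactly one at every point, and if the fibers of $\Lambda$ span $E$ and have intersection zero. Let
\[
 \sigma\colon\Lambda\to\hat L:=\Lambda/\ker\delta
\]
be the projection.

For a complex vector space or bundle $V$ put $V_\H=V\otimes_\C\H$. It has the complex structure $x\otimes\lambda\mapsto x\otimes\ii\lambda$, with $\ii$--eigenspace $V$. On $E_\H$ we denote this structure by $\cJ$.

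A \emph{chart} for $\Lambda$ is an isomorphism $E_\H\cong\H^m\oplus\H^{m'}$ whose second summand $P$ is transversal to all fibers of $\Lambda_\H$. Then $\Lambda_\H=\{(x,Fx)\}$ for a smooth matrix function $F$ on $\CP^1$. We write $\cJ(x,y)=(ax+by,\,\cdot\,)$. The matrix $b$ has rank $m$ if and only if $P+\cJ P=E_\H$.

\begin{Pro}\label{P:construction}
Let $\Lambda$ be a rank one curve of degree $d$ with a chart. Then $L=\hat L_\H$ has a holomorphic structure with $W(L)=4\pi d$, and
\[
 dF=(\tilde\Psi,\Psi)
\]
for nowhere vanishing rows $\tilde\Psi,\Psi$ of linearly independent holomorphic sections of $\tilde L,L$. The $m$--dimensional system spanned by $\Psi$ has equality.

For $u$ and $v$ outside sets of measure zero, $f=u^*Fv$ is an immersion. Whenever $f$ is an immersion, it is a soliton sphere with Weierstrass data $\tilde\Psi u$, $\Psi v$. If in addition $\rank b=m$ and $d>1$, its soliton number is $m$.
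\end{Pro}

\begin{proof}
Extend $\sigma$ and $\delta$ quaternionic linearly and put $\Psi x=\sigma(x,Fx)$. In a local frame of $\hat L$ we have $\delta=\tau\,dz\,\sigma$ with $\tau$ nowhere zero. Identifying $E_\H/\Lambda_\H$ with $\H^{m'}$ by $(x,y)\mapsto y-Fx$ turns this into $dF=\tau\,dz\,\Psi$. So $dF=(\tilde\Psi,\Psi)$ for a unique row $\tilde\Psi$ of sections of $KL^{-1}$, and neither row vanishes anywhere.

As $dF$ is closed, \eqref{E:pair} gives $\dbar\Psi=U\Psi$ for a unique smooth function $U$. Hence $L$ has a unique holomorphic structure for which $\Psi$ is holomorphic. By \eqref{E:pair} again, $\tilde\Psi$ is holomorphic for the paired structure. If $\Psi v=0$ for a constant vector $v$, then $(v,Fv)$ is constant and lies in all fibers of $\Lambda_\H$, so $v=0$. If $\tilde\Psi u=0$, then the constant linear form $u^*y-u^*Fx$ vanishes on all fibers, so $u=0$.

The restriction of $\cJ$ to $\Lambda_\H\cong\H^m$ is $S=a+bF$. It satisfies \eqref{E:S} with $\Phi=\tilde\Psi b^*$, and its $\ii$--eigenbundle is isomorphic to $\Lambda$. Lemmas~\ref{L:criterion} and~\ref{L:degree} give equality and $W(L)=4\pi d$.

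The kernels of $\Psi(p)$ form a 2--parameter family of subspaces of real codimension four. So $\Psi v$ has no zeros for almost all $v$, and likewise for $\tilde\Psi u$. Moreover $df=(\tilde\Psi u,\Psi v)$. The Riemann function is $\Psi(p)b\tilde\Psi(p')^*$. By Theorem~\ref{T:equality}, every system with equality of $L$ or $\tilde L$ has dimension at least $\rank b$. This proves the last claim.
\end{proof}

\subsection{Example: monomial curves}\label{S:monomial}
Let $\nu_1<\dots<\nu_{m+m'}$ be real numbers with integer differences, where $m,m'\geq1$, and let $\gamma(z)=(z^{\nu_l-\nu_1})_l$. Let $\Lambda\subset\C^{m+m'}$ be the osculating bundle spanned over $\C^*$ by $\gamma,\gamma',\dots,\gamma^{(m-1)}$. Thus
\begin{equation}\label{E:monomial}
 \Lambda_z=\{(g(\nu_l)z^{\nu_l-\nu_1})_l\mid g\text{ a polynomial of degree}<m\},\qquad z\in\C^*.
\end{equation}
The fibers span $\C^{m+m'}$. Their intersection is invariant under the diagonal action of $\C^*$ and contains no coordinate vector, so it is zero.

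By the standard theory of associated curves \cite[Section~2.4]{GH}, $\delta$ annihilates the preceding osculating bundle and vanishes only at $0$ and $\infty$, to the orders $\nu_{m+1}-\nu_m-1$ and $\nu_{m'+1}-\nu_{m'}-1$. Hence $\Lambda$ is a rank one curve if
\begin{equation}\label{E:unbranched}
 \nu_{m+1}-\nu_m=\nu_{m'+1}-\nu_{m'}=1.
\end{equation}
The Pl\"ucker coordinates of the osculating bundles are monomials with non--zero Vandermonde coefficients. Therefore
\begin{equation}\label{E:degrees}
 d=\sum_{l=1}^m(\nu_{m'+l}-\nu_l),\qquad\deg\hat L=\nu_m-\nu_{m'+1}.
\end{equation}

\begin{Lem}\label{L:noweier}
Assume \eqref{E:unbranched}. For every chart, the linear system of Proposition~\ref{P:construction} has no Weierstrass points in $\C^*$.
\end{Lem}

\begin{proof}
Write $\gamma^{(l)}=(x_l,Fx_l)$ for $l<m$. Then $Sx_l=x_l\ii$, so $g_{rl}=(\partial^r\Psi)x_l$ is complex by \eqref{E:all}. For $l<m-1$ we have $dx_l=x_{l+1}dz$, and hence $\partial g_{rl}=g_{r+1,l}+g_{r,l+1}$. Now $g_{0l}=\sigma(\gamma^{(l)})$ vanishes for $l<m-1$, while $g_{0,m-1}$ has no zero in $\C^*$. By induction on $r$, we get $g_{rl}=0$ for $r+l<m-1$ and $g_{rl}=(-1)^rg_{0,m-1}$ for $r+l=m-1$. So the matrix with rows $\Psi,\dots,\partial^{m-1}\Psi$ is invertible on $\C^*$.
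\end{proof}

\section{Willmore numbers in 4--space}\label{S:four}

The preceding two sections suffice to determine the energies in $\R^4$. For soliton number $n\geq2$ there is a sharp lower bound, and there are no gaps above it.

\begin{The}\label{T:four}
Let $\kappa\geq0$, $n\geq1$, and $d$ be integers. An $n$--soliton sphere in $\R^4$ with normal Euler number $\pm2\kappa$ and $W=4\pi d$ exists if and only if
\[
 n=1,\ \ \kappa\geq1,\ \ d=\kappa+1\qquad\text{or}\qquad n\geq2,\ \ d\geq n(n+\kappa).
\]
\end{The}

\begin{proof}
Let $f$ be such a sphere. Passing to $\bar f$ if necessary, we have $\deg L=-1-\kappa$. By Corollary~\ref{C:complete}, $n\leq\dim H^0(L)$, so \eqref{E:pluecker} gives $d\geq n(n+\kappa)$. If $n=1$, equality for $\psi\H$ or $\alpha\H$ gives $d=1\pm\kappa$. Hence $d=1+\kappa$, and $\kappa\geq1$ because $f$ is not round.

For the converse take the monomial curve with $m=n$, $m'=n+\kappa$, and exponents
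\[
 1,\ 2,\ \dots,\ 2n+\kappa-1,\ 2n+\kappa+t,\qquad t=d-n(n+\kappa).
\]
Condition \eqref{E:unbranched} holds because $n\geq2$ or $t=0$. By \eqref{E:degrees} the curve has degree $d>1$, and $\deg\hat L=-1-\kappa$. In view of Proposition~\ref{P:construction} we only need a chart with $\rank b=m$.

The $m'$--dimensional subspaces $P\subset E_\H$ that meet a given fiber of $\Lambda_\H$ non--trivially have real codimension four. So almost every $P$ is transversal to all fibers. The condition $P+\cJ P=E_\H$ fails on a real analytic subset of the connected Grassmannian. This subset is proper: if $(e_l)$ is a basis of $E$, the condition holds for the span of the vectors $e_l+e_{m+l}\kk$ with $l\leq m$ and $e_l$ with $l>2m$, since $\cJ(e_l+e_{m+l}\kk)=(e_l-e_{m+l}\kk)\ii$. Thus almost every $P$ has both properties.
\end{proof}

\section{Soliton spheres in 3--space}\label{S:three}

From now on $f$ takes values in $\Im\H$ and $L$ is its spin bundle. The classification comes from the fact that the Riemann function of $L$ is Hermitian.

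\begin{Lem}\label{L:symmetry}
If \eqref{E:S} holds for a spin bundle, then $\Phi=\Psi b$ with a constant Hermitian matrix $b$.
\end{Lem}

\begin{proof}
Since $\tilde L=L$ and $q$ is real, both $\Psi(p)\Phi(p')^*$ and $\Phi(p)\Psi(p')^*$ are Riemann functions of $L$. They agree by Lemma~\ref{L:unique}. The columns $\Psi(p')^*$ span $\H^m$, so $\Phi=\Psi b$ for a constant matrix $b$. Then $\Psi(p)(b^*-b)\Psi(p')^*=0$ for all $p,p'$, which gives $b^*=b$.
\end{proof}

\subsection{A variational characterization}
The potential defines a real half--density $q|dz|$. Call a variation $\dot q|dz|$ of it \emph{admissible} if it preserves $H^0(L)$ to first order. This means that for every $\varphi\in H^0(L)$ the linearized equation $\dbar\dot\varphi-q\kk\dot\varphi=\dot q\kk\varphi$ has a smooth global solution $\dot\varphi$.

\begin{The}\label{T:variational}
For a conformal immersion $f\colon\CP^1\to\R^3$ the following are equivalent:
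\begin{enumerate}[i)]
\item $f$ is a soliton sphere,
\item $q=\sum_l\pm|\psi_l|^2$ for finitely many $\psi_l\in H^0(L)$,
\item the first variation of $W(L)$ vanishes for all admissible $\dot q$.
\end{enumerate}
\end{The}

\begin{proof}
If i) holds, then $-2q=\Psi b\Psi^*$ by \eqref{E:all} and Lemma~\ref{L:symmetry}, and diagonalizing $b$ gives ii). If ii) holds, then $-2\sum\pm\psi_l(p)\overline{\psi_l(p')}$ is a Riemann function, and Theorem~\ref{T:equality} gives i).

The linearized equation reads $(\kk\dbar+q)\dot\varphi=-\dot q\varphi$. The operator on the left is elliptic, and it is formally self--adjoint by \eqref{E:pair} and Stokes' theorem. By the Fredholm alternative and polarization, $\dot q$ is admissible if and only if $\int\dot q\,|\varphi|^2d^2z=0$ for all $\varphi\in H^0(L)$. The first variation of $W(L)$ is $8\int q\dot q\,d^2z$. So iii) says that $q$ lies in the finite dimensional real span of the $|\varphi|^2$, which is ii).
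\end{proof}

A related variational problem, for Frenet curves in $\HP^n$, was studied by Leschke~\cite{Le}, who showed that its critical spheres have energy in $4\pi\N$.

\subsection{Null curves in Lagrangian Grassmannians}
Let $(E,\omega)$ be a complex symplectic space of dimension $2m$, and let $\LG_m$ be its Lagrangian Grassmannian. By a \emph{null curve} in $\LG_m$ we mean a rank one curve with Lagrangian fibers. The manifold $\LG_2$ is the 3--quadric, and there we recover the non--linear unbranched rational null curves of \cite{Br88,Br19}. For general $m$, such curves are closely related to self--dual spaces of polynomials, see~\cite{LMV}.

The formula
\[
 \spr{X\otimes\lambda,Y\otimes\mu}=\bar\lambda\,\jj\,\omega(X,Y)\,\mu
\]
defines a Hermitian form of signature $(m,m)$ on $E_\H$. Call a chart \emph{isometric} if it carries this form to
\begin{equation}\label{E:form}
 \spr{(x,y),(x',y')}=x^*y'+y^*x'.
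\end{equation}
The fibers of $\Lambda_\H$ are isotropic, so $F^*=-F$ in an isometric chart.

\begin{Def}
A \emph{reduction} of a null curve is an immersion $f=v^*Fv\colon\CP^1\to\Im\H$, where $F$ comes from an isometric chart and $v\in\H^m$.
\end{Def}

\begin{The}\label{T:class}
Let $f\colon\CP^1\to\R^3$ be a conformal immersion with $df=(\psi,\psi)$. Then $\psi$ lies in an $m$--dimensional linear system with equality if and only if $f$ is a reduction of a null curve in $\LG_m$. This curve has degree $W/4\pi$. Moreover, every null curve in $\LG_m$ with $m\geq2$ has reductions of soliton number $m$.
\end{The}

\begin{proof}
Proposition~\ref{P:construction} shows that a reduction has such a linear system and the stated energy.

Conversely, let $\Psi$ be a basis of a system with equality whose first entry is $\psi$. The form $(\Psi,\Psi)$ has a skew--Hermitian primitive $F$ with $F_{11}=f$. By Lemmas~\ref{L:criterion} and~\ref{L:symmetry}, $dS=b\,dF$. Hence
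\[
 S=a+bF,\qquad S^*=a^*-Fb
\]
with constant $a$. From $\Psi S=\ii\Psi$ we get $dF\,S=S^*dF$. Therefore
\[
 d(FS-a^*F)=(S^*+Fb-a^*)\,dF=0,
\]
so the Hermitian matrix
\begin{equation}\label{E:riccati}
 c=Fa-a^*F+FbF
\end{equation}
is constant. The constant endomorphism
\begin{equation}\label{E:J}
 \cJ=\begin{pmatrix}a&b\\c&a^*\end{pmatrix}
\end{equation}
of $\H^m\oplus\H^m$ is self--adjoint for \eqref{E:form} and satisfies $\cJ(x,Fx)=(Sx,FSx)$.

The graphs of the matrices $F(p)$ have intersection zero, because the entries of $\Psi$ are linearly independent. Each graph is its own orthogonal complement, so together they span $\H^{2m}$. It follows that $\cJ^2=-1$.

Let $E$ be the $\ii$--eigenspace of $\cJ$, so that $\H^{2m}=E_\H$. For $X,Y\in E$, self--adjointness gives $-\ii\spr{X,Y}=\spr{X,Y}\ii$. Thus $\spr{X,Y}=\jj\,\omega(X,Y)$, where $\omega$ is a complex symplectic form. The graph of $F$ is $\Lambda_\H$ for the Lagrangian subbundle $\Lambda=\{(x,Fx)\mid Sx=x\ii\}$ of $E$. If $X=(x,Fx)$ and $Y=(y,Fy)$ are sections of $\Lambda$, then $\Psi x$ and $\Psi y$ are complex, and
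\[
 \jj\,\omega(X,dY)=x^*dF\,y=\jj\,(\Psi x)(\Psi y)\,dz .
\]
So the derivative of $\Lambda$ has type $(1,0)$. It has rank one everywhere because $\psi$ has no zeros. Hence $\Lambda$ is a null curve, and $f=F_{11}$ is a reduction of it.

For the last statement, note that the degree of a null curve with a chart is at least $m^2$, by \eqref{E:pluecker} applied to a reduction. By Proposition~\ref{P:construction} it thus suffices to find an isometric chart with $b$ invertible. The maximal isotropic subspaces $P\subset E_\H$ form a connected real analytic manifold, isomorphic to the compact group $\Sp(m)$. Each of them is the second summand for some isometry onto \eqref{E:form}. The triples $(p,\ell,P)$, with $\ell$ a quaternionic line in $P\cap(\Lambda_p)_\H$, form a manifold of dimension
\[
 2+4(m-1)+\dim\Sp(m-1)=\dim\Sp(m)-1.
\]
So almost every $P$ is transversal to all fibers. If $(e_l)$ is a symplectic basis of $E$, the vectors $e_l+e_{m+l}\kk$ with $l\leq m$ span an isotropic $P$ with $P+\cJ P=E_\H$. By analyticity, almost every $P$ has this property too.
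\end{proof}

\subsection{Null curves from meromorphic spinors}\label{S:poles}
Let $Z=\{p_1,\dots,p_d\}\subset\C$ consist of $d$ points. Following \cite{KS}, let $\cK(Z)$ be the space of functions $\sum_lw_l/(z-p_l)$, $w_l\in\C$, whose Laurent expansion at each $p_l$ has no constant term. This is the kernel of the skew--symmetric $d\times d$ matrix with off--diagonal entries $1/(p_r-p_l)$. Hence
\begin{equation}\label{E:parity}
 \dim_\C\cK(Z)\equiv d\pmod2.
\end{equation}
After multiplication by $\sqrt{dz}$, the elements of $\cK(Z)$ are holomorphic sections of $K^{1/2}(Z)$. Base points are understood in this sense.

Let $V\subset\cK(Z)$ be a base point free subspace with basis $s=(s_1,\dots,s_m)$. Now let $w_l\neq0$ denote the row of residues of $s$ at $p_l$, and put
\begin{equation}\label{E:M}
 M=-\sum_{l=1}^d\frac{w_l^Tw_l}{z-p_l}.
\end{equation}
Comparing principal parts gives $dM=s^Ts\,dz$. Equip $E=\C^m\oplus\C^m$, which is intrinsically $V\oplus V^*$, with the form $\omega=x^Ty'-y^Tx'$. The graph of $M$ extends to a holomorphic curve $\Lambda_V$ in $\LG_m$.

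\begin{Lem}\label{L:poles}
The curve $\Lambda_V$ is a null curve of degree $d$. Up to a symplectic isomorphism, every null curve is of this form.
\end{Lem}

\begin{proof}
Off $Z$ the derivative $dM$ has rank one, because $V$ has no base points. At $p\in Z$ choose the basis so that only $s_1$ has a pole. Then $M_{11}$ is the only entry of $M$ with a pole at $p$, and
\begin{equation}\label{E:frame}
 X_1=(e_1,Me_1)(z-p),\qquad X_l=(e_l,Me_l)\quad(l\geq2)
\end{equation}
is a holomorphic frame of $\Lambda_V$ near $p$. The vector $X_1'(p)$ does not lie in the fiber at $p$, so the derivative has rank one there as well. The determinant of the projection of $\Lambda_V$ to the first summand has divisor $Z$, so the degree is $d$. Since the $s_l$ are linearly independent, the fibers have intersection zero. Being Lagrangian, they also span $E$.

Now let $\Lambda$ be a null curve of degree $d$. The Lagrangian subspaces not transversal to a given Lagrangian $\Pi$ form a reduced hypersurface, given locally by the determinant of a symmetric matrix. The symplectic group acts transitively on $\LG_m$. By the transversality of a general translate~\cite{Kl}, for generic $\Pi$ the determinant of $\Lambda\to E/\Pi$ has $d$ simple zeros, none of them at $\infty$. Let $Z$ be the set of these zeros.

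Identify $E$ with $\C^m\oplus\C^m$ so that $\Pi$ is the second summand. Then $\Lambda$ is the graph of a symmetric rational matrix $M$ whose poles are simple and lie exactly at the points of $Z$. The matrix $M'\prod_l(z-p_l)^2$ is holomorphic, symmetric, and of rank one on all of $\C$. Hence $dM=s^Ts\,dz$ for a meromorphic row $s$ on $\C$ without zeros and with simple poles exactly at $Z$. Since $dM$ is regular and non--zero at $\infty$, the row $zs$ has a non--zero limit there.

Write $s=w/(z-p)+w'+\dots$ at $p\in Z$. The residue $w^Tw'+w'^Tw$ of $dM$ vanishes and $w\neq0$, so $w'=0$. Thus the entries of $s$ span a base point free subspace $V\subset\cK(Z)$. They are linearly independent because the fibers of $\Lambda$ have intersection zero. Finally, a symplectic shear removes the constant by which $M$ differs from \eqref{E:M}.
\end{proof}

\begin{Cor}\label{C:formula}
Up to translation, the soliton spheres in $\R^3$ with $W=4\pi d$ are exactly the immersions
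\[
 f=v^*(C+\jj M)^{-1}v.
\]
Here $M$ is given by \eqref{E:M} for a base point free $V\subset\cK(Z)$ with $|Z|=d$, the vector $v$ lies in $\H^m$, and $C=-C^*$ is a constant matrix for which $(C+\jj M)^{-1}$ extends continuously to $\CP^1$.
\end{Cor}

\begin{proof}
On $E_\H=\H^m\oplus\H^m$ the Hermitian form is $x^*\jj y'-y^*\jj x'$. So $(x,y)\mapsto(Cx+\jj y,x)$ is an isometry onto \eqref{E:form}. It is a chart for $\Lambda_V$ exactly when $F=(C+\jj M)^{-1}$ extends continuously. As $C$ varies, its second summand runs through all maximal isotropic subspaces transversal to $\Pi_\H=0\oplus\H^m$.

Given any isometric chart of a null curve, with second summand $P$, choose $\Pi$ in the preceding proof close to a fiber of the curve. Then $P$ is transversal to $\Pi_\H$. Two isometric charts with the same $P$ are related by $F\mapsto T^*FT+\text{const}$, so they give the same reductions up to translation. Now apply Theorem~\ref{T:class}.
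\end{proof}

This formula is a matrix version of the inversion of a minimal surface. It may be compared with Taimanov's description of the inversion as a Moutard transformation~\cite{Ta14}.

\section{Example: 2--soliton spheres}\label{S:two}

For $W\leq32\pi$ the following theorem is \cite[Theorem~8.11]{BP}. It is noted in \cite[Remark~8.12]{BP} that the bound can be replaced by a hypothesis which, in our notation, says that the entries of $\Phi$ lie in $H$. By Lemma~\ref{L:symmetry} that hypothesis always holds. We give a direct proof.

Recall that a \emph{Bryant sphere with smooth ends} is, up to a M\"obius transformation, an immersed sphere in the closed Poincar\'e ball that meets the boundary in finitely many points and has hyperbolic mean curvature one elsewhere.

\begin{The}\label{T:two}
A non--round conformal immersion $f\colon\CP^1\to\R^3$ is a 2--soliton sphere if and only if it is a Willmore sphere or a Bryant sphere with smooth ends.
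\end{The}

\begin{proof}
Both kinds of surfaces have soliton number at most two by \cite[Theorem~6.10 and proof of Theorem~7.4]{BP}, and soliton number one does not occur in $\R^3$.

Let $f$ be a 2--soliton sphere. We use the notation of the proof of Theorem~\ref{T:class}, with $\Psi=(\psi,\psi g)$ for a function $g\colon\CP^1\to\H$. Equation \eqref{E:mean} and the first entry of $\Psi S=\ii\Psi$ give
\begin{equation}\label{E:HN}
 \cH=b_{11}+2\Re(gb_{21})+b_{22}|g|^2,\qquad N=S_{11}+gS_{21}.
\end{equation}
The identity $\cJ^2=-1$ for \eqref{E:J} gives $ab+ba^*=0$. So $ab$ and $Sb$ are skew--Hermitian. We will use that the mean curvature of $f$ in a metric $u^{-2}|dx|^2$ is, up to sign, $u\cH-du(N)$.

If $b_{21}=b_{22}=0$, then $\cH$ is constant and $f$ is round by Hopf's theorem. So this case does not occur. By changing the second basis vector we can then arrange one of the following two cases.

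a) \emph{$b=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.} Add the skew--Hermitian constant $b^{-1}a$ to $F$. This translates $f$ and gives $S=bF$, so that $S_{11}=F_{21}$, $S_{21}=f$, and $S_{22}=-\bar F_{21}$. The equation $(S^2)_{21}=0$ says that $\Re(F_{21}f)=0$. Now \eqref{E:HN} yields
\[
 2\,N\cdot f=-2\Re(Nf)=2|f|^2\Re g=|f|^2\cH .
\]
Thus $f$ is minimal in the metric $|x|^{-4}|dx|^2$. In other words, its inversion is minimal in $\R^3$ away from finitely many points. Hence $f$ is Willmore.

b) \emph{$b=\operatorname{diag}(\beta_1,\beta_2)$ with $\beta_2\neq0$.} Choose the constant of integration in $F_{21}$ so that $a_{21}=0$. Then $S_{11}=a_{11}+\beta_1f$ and $S_{21}=\beta_2F_{21}$. Put $\varrho=\beta_2|F_{21}|^2$. Since $Sb$ is skew--Hermitian, $\beta_1S_{11}$ is imaginary and $S_{12}=-\beta_1\bar F_{21}$. So $(S^2)_{11}=-1$ reads $S_{11}^2=-1+\beta_1\varrho$. Whether or not $\beta_1$ vanishes, $S_{11}$ and $a_{11}$ are therefore imaginary, and
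\begin{equation}\label{E:norm}
 |S_{11}|^2+\beta_1\varrho=1 .
\end{equation}
The upper left entry of \eqref{E:riccati} says that $\varrho=\rho\circ f$, where
\[
 \rho(x)=-c_{11}-2\,a_{11}\cdot x-\beta_1|x|^2 .
\]
Along $f$ we have $\grad\rho=-2S_{11}$. The function $\frac14|\grad\rho|^2+\beta_1\rho$ is constant on $\R^3$, and it equals $1$ by \eqref{E:norm}. Hence $\{\rho=0\}$ is a sphere or a plane, and $4\rho^{-2}|dx|^2$ is the hyperbolic metric of curvature $-1$ on either side of it. By \eqref{E:HN} and \eqref{E:norm},
\[
 \varrho\,\cH=\beta_1\varrho+|gS_{21}|^2=\beta_1\varrho+|N-S_{11}|^2=2+d\rho(N).
\]
So $f$ has hyperbolic mean curvature $\pm1$ wherever $\varrho\neq0$.

The function $\varrho$ does not change sign, and its zeros are those of $F_{21}$. At such a zero write $\psi g=z^r\psi_0+O(|z|^{r+1})$ with $\psi_0\neq0$. Integrating $dF_{21}=(\psi g,\psi)$ gives
\[
 F_{21}=\tfrac1{r+1}\bar\psi_0\,\jj\,z^{r+1}\psi(0)+O(|z|^{r+2}).
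\]
The zeros are thus isolated, and $f$ is a Bryant sphere with smooth ends.
\end{proof}

\section{Willmore numbers of $n$--soliton spheres in 3--space}\label{S:numbers}

It remains to compare $\cK(Z)$ with $H^0(L)$. The following lemma gives both the parity law and the examples.

\begin{Lem}\label{L:extension}
Let $V\subset V_1\subset\cK(Z)$, with $V$ base point free. Then every reduction of $\Lambda_V$ is a reduction of $\Lambda_{V_1}$.
\end{Lem}

\begin{proof}
Extend a basis of $V$ to a basis of $V_1$, and write the vectors of $V_1\oplus V_1^*$ accordingly as $(x,x_1,y,y_1)$. The matrix $M$ of $V$ is the upper left block of the matrix of $V_1$.

We claim that at every point of $\CP^1$ the map $(x,0,y,y_1)\mapsto(x,y)$ is an isomorphism from $\Lambda_{V_1}\cap\{x_1=0\}$ onto $\Lambda_V$. This is clear off $Z$. The map is the restriction $V\oplus V_1^*\to V\oplus V^*$, so the claim does not depend on the bases. A point $p\in Z$ is not a base point of $V$, so we may assume that $s_1\in V$ is the only basis element with a pole at $p$. Consider the frame \eqref{E:frame} of $\Lambda_{V_1}$. Its first $\dim V$ vectors have $x_1=0$ and map to the frame of $\Lambda_V$. The other vectors have linearly independent $x_1$--components. This proves the claim, which persists after tensoring with $\H$.

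Let $(x,y)\mapsto(\xi,\eta)$ be an isometric chart for $\Lambda_V$ with matrix $F$. Then
\[
 (x,x_1,y,y_1)\mapsto\big((\xi,x_1),(\eta,\jj y_1)\big)
\]
is an isometry onto \eqref{E:form}. By the claim, a vector of $(\Lambda_{V_1})_\H$ with $x_1=0$ satisfies $\eta=F\xi$, and it is zero if also $\xi=0$. So this isometry is a chart for $\Lambda_{V_1}$, and $F$ is the upper left block of its matrix $F_1$. Hence $v^*Fv=v_1^*F_1v_1$ with $v_1=(v,0)$.
\end{proof}

\begin{The}\label{T:main}
Let $n,h,d$ be integers. There is a non--round soliton sphere in $\R^3$ with soliton number $n$, with $\dim_\H H^0(L)=h$, and with $W=4\pi d$ if and only if
\[
 2\leq n\leq h,\qquad h^2\leq d,\qquad h\equiv d\pmod2.
\]
\end{The}

\begin{proof}
Let $f$ be such a sphere. The inequalities follow from Section~\ref{S:prelim}. By Corollary~\ref{C:complete}, the system $H^0(L)$ has equality. By Theorem~\ref{T:class} and Lemma~\ref{L:poles}, $f$ is therefore a reduction of some $\Lambda_V$ with $V\subset\cK(Z)$, $\dim V=h$, and $|Z|=d$. By Lemma~\ref{L:extension} it is also a reduction of $\Lambda_{\cK(Z)}$. Theorem~\ref{T:class} then gives $\dim\cK(Z)\leq h$. Hence
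\[
 \dim_\H H^0(L)=\dim_\C\cK(Z),
\]
and $h\equiv d$ by \eqref{E:parity}.

Conversely, let $2\leq n\leq h$ and $d=h^2+2t$ with an integer $t\geq0$. Consider the monomial curve $\Lambda$ with $m=m'=h$ and exponents
\[
 \pm\tfrac12,\ \pm\tfrac32,\ \dots,\ \pm(h-\tfrac32),\ \pm(h-\tfrac12+t).
\]
This choice is modeled on the discrete spectrum of Taimanov's potentials~\cite{Ta99}. Since $h\geq2$, condition \eqref{E:unbranched} holds, and by \eqref{E:degrees} the degree is $d$.

Index the coordinates of $\C^{2h}$ by the exponents $\nu$. The polynomial $R(\zeta)=\prod_\nu(\zeta-\nu)$ is even, so
\[
 \omega(x,y)=\sum_\nu\frac{x_\nu\,y_{-\nu}}{R'(\nu)}
\]
is a symplectic form. If $g_1$ and $g_2$ are polynomials of degree less than $h$, the residue theorem gives $\sum_\nu g_1(\nu)g_2(-\nu)/R'(\nu)=0$. By \eqref{E:monomial}, $\Lambda$ is thus a null curve in $\LG_h$.

By Lemma~\ref{L:poles} we have $\Lambda\cong\Lambda_{V_1}$ for a base point free $V_1\subset\cK(Z)$ with $\dim V_1=h$ and $|Z|=d$. Since $n\geq2$, a generic $n$--dimensional subspace $V\subset V_1$ is base point free. By Theorem~\ref{T:class}, $\Lambda_V$ has a reduction $f$ of soliton number $n$ and energy $4\pi d$. By Lemma~\ref{L:extension}, $f$ is also a reduction of $\Lambda$. So by Lemma~\ref{L:noweier} its spin bundle has an $h$--dimensional system $H$ with equality and without Weierstrass points in $\C^*$.

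It remains to show that $H=H^0(L)$. For an $m$--dimensional linear system $H'$ of $L$ put
\[
 \Sigma(H')=m^2+\ord_0H'+\ord_\infty H'=\sum_{r=0}^{m-1}\big(n_r(0)+n_r(\infty)+1\big).
\]
The second expression shows that $\Sigma$ increases strictly when the system is enlarged. By \eqref{E:pluecker} we have $\Sigma(H^0(L))\leq d=\Sigma(H)$. Hence $H=H^0(L)$.
\end{proof}

In particular, soliton numbers $n\geq3$ occur exactly for odd $d\geq9$ and for even $d\geq16$. Together with Theorem~\ref{T:two}, this gives the exact range of the dichotomy found by Bohle and Peters.

\begin{Cor}
A soliton sphere in $\R^3$ with $W=4\pi d$ that is neither a Willmore sphere nor a Bryant sphere with smooth ends exists if and only if $d\geq9$ and $d\notin\{10,12,14\}$.
\end{Cor}

For fixed $n$, every value of $d$ allowed by Theorem~\ref{T:main} is attained with $h=n$ or $h=n+1$. This yields the quantization announced in the introduction.

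\begin{The}\label{T:gaps}
For every $n\geq2$, the Willmore energies of $n$--soliton spheres in $\R^3$ are exactly the numbers $4\pi d$ with
\[
 d\in\{n^2,\ n^2+2,\ \dots,\ n^2+2n\}\cup\{d\in\N\mid d\geq(n+1)^2\}.
\]
\end{The}

\end{document}
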